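# Zero-noise selection at a Hölder singular set: arbitrary codimension, no sign condition, and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik and Pilipenko identified the zero-noise limit of an SDE whose drift has a Hölder singularity on a hyperplane, assuming that the hyperplane is everywhere attracting or everywhere repelling. We treat singular subspaces of any codimension and drop the sign condition. Wherever the frozen normal ODE has no nonzero bounded entire solution, the limit either slides with an averaged velocity or spends no time on the singular set. We identify the exit law when the angular dynamics is gradient-like and hyperbolic. For a hyperplane we obtain a selection rule valid at every point, global convergence through sign changes, and the exact order of convergence, which has a transition at Hölder exponent 1/3.

## 1. Setting and results

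Fix $\gamma\in(0,1)$ and put $\alpha=1-\gamma$, $q=1+\gamma$. Let $d\ge0$, $k\ge1$, $S=S^{k-1}$, $\hat y=y/|y|$ and $H=\mathbb R^d\times\{0\}$. Let $U_\varepsilon=(X,Y)\in\mathbb R^d\times\mathbb R^k$ be any weak solution on $[0,\infty)$ of

$$dX=\psi\,dt+\varepsilon\,dN,\qquad dY=|Y|^\gamma f\,dt+\varepsilon\sigma\,dW,\tag{1}$$

with deterministic $U_\varepsilon(0)\to u^0$. Our standing assumptions are:

- $\psi,f,\sigma$ are bounded and continuous on $\mathbb R^d\times[0,\infty)\times S$, and are evaluated at $(X,|Y|,\hat Y)$.
- $a=\sigma\sigma^T$ is uniformly elliptic. If $k\ge2$, then $a(x,0,\theta)$ does not depend on $\theta$.
- $N$ is a continuous martingale with $N_0=0$ and $d\langle N^i\rangle\le C\,dt$. It may be correlated with the Brownian motion $W$.

By ellipticity $Y$ spends zero time at $0$, so values on $H$ are irrelevant. Constants $c,C>0$ never depend on $\varepsilon$.

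For $k=1$ we write $\psi^\pm(x,y)$ and $a^\pm(x,y)$ for the coefficients on $\pm y\ge0$, and $f(x,|y|,\pm1)=\pm\varphi^\pm(x,y)$. This is the model of [KP], with $a^\pm=(\beta^\pm)^2$, without their assumption B2 that $\varphi^\pm\ne0$ on $H$.

### Previous results

The one-dimensional theory is due to Bafico and Baldi [BB]. For hyperplanes, Pilipenko and Proske [PP1] treated $\gamma=0$. The best result I know for $\gamma\in(0,1)$ is [KP]. It gives convergence, without a rate, when both $\varphi^\pm>0$ (Theorem 2.1) or both $\varphi^\pm<0$ (Theorem 2.2).

For $k\ge2$, the closest results concern point singularities ($d=0$) with additive noise:

- Delarue and Maurelli [DM] treat gradients of potentials with nonnegative leading part. They name non-potential perturbations as a possible extension.
- Pilipenko and Proske [PP2] treat asymptotically radial, outward drifts.
- Li and Zhang [LZ] prove immediate escape when the radial drift is positive, and angular selection under a separable gradient structure.

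Quantitative one-dimensional results include the transition scale [DF], large deviations [GHR], and estimates for fractional noise [MG]. I know of no earlier two-sided rate for the law of the path.

### The dichotomy

Define the frozen field and generator by

$$A_x(y)=|y|^\gamma f(x,0,\hat y),\qquad L_x=A_x\cdot\nabla+\tfrac12a(x,0,\hat y):\nabla^2 .$$

Call $x$ **regular** if there is $F\in C^\infty(\mathbb R^k\setminus0)$, positively homogeneous of degree $\alpha$, with $A_x\cdot\nabla F>0$ off the origin. No sign is imposed on $F$. When $A_x$ is locally Lipschitz off $0$, regularity means exactly that $\dot y=A_x(y)$ has no nonzero bounded solution on $\mathbb R$ (Lemma 1).

Since $\nabla F\ne0$, there are two cases.

- $F<0$. Then all solutions of $\dot y=A_x(y)$ reach $0$, and we call $x$ **stable**.
- $F>0$ somewhere. Then some solution escapes to infinity, and we call $x$ **unstable**.

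Both conditions are open in $x$. For $k=1$, regular means $\varphi^+\varphi^-\ne0$ at $(x,0)$, and stable means that both are negative.

At a stable point, $L_x$ has a unique invariant probability $\pi_x$ (Lemma 2). Put

$$\bar\psi(x)=\int\psi(x,0,\hat y)\,\pi_x(dy).$$

**Theorem 1 (any codimension).** The laws of $U_\varepsilon$ are tight in $C([0,\infty))$. Under every limit law, almost surely:

1. $X$ is Lipschitz, $\dot Y=|Y|^\gamma f$ everywhere, and $\dot X=\psi$ off $H$.
2. The path spends zero time at unstable points of $H$.
3. Once at a stable point of $H$, the path stays in $H$ and solves $\dot X=\bar\psi(X)$ for as long as $X$ is stable.

If $\psi,f,a$ are locally Lipschitz, then $\bar\psi$ is locally Lipschitz on the stable set. In that case, from a stable initial point of $H$, $U_\varepsilon$ converges in probability to the solution of the averaged ODE, locally uniformly until that solution leaves the stable set.

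No assumption is made on the sign of the radial drift or on the angular dynamics.

### The exit law

Write $A_{x^0}(\theta)=\lambda(\theta)\theta+v(\theta)$ with $v$ tangent to $S$. Let $\eta$ be the $L_{x^0}$-diffusion started at $0$.

**Theorem 2 (any codimension).** Let $U_\varepsilon(0)=(x^0,0)$ with $x^0$ unstable. Let $\psi,f$ be locally Lipschitz, with $\partial_\theta f$ continuous. Suppose that $v$ has finitely many zeros, all hyperbolic, and that $v\cdot\nabla g>0$ off these zeros for some $g\in C^2(S)$. Let $\Theta$ be the set of sinks of $v$ at which $\lambda>0$. Then:

1. Almost surely $|\eta_t|\to\infty$ and $\hat\eta_t\to\theta_\infty\in\Theta$. Moreover $p_\theta:=\mathbb P(\theta_\infty=\theta)>0$ for every $\theta\in\Theta$.
2. For each $\theta\in\Theta$, exactly one solution $U^\theta$ of the unperturbed ODE leaves $(x^0,0)$ immediately with $\hat Y_{0+}=\theta$. It is considered up to its first return to $H$.
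3. For every $T$ smaller than these return times,
$$\operatorname{Law}(U_\varepsilon)\Rightarrow\sum_{\theta\in\Theta}p_\theta\,\delta_{U^\theta}\quad\text{in }C([0,T]).$$

For $k=1$ the angular hypotheses are empty and $\Theta=\{\pm:\varphi^\pm(x^0,0)>0\}$. Thus Theorem 2 contains [KP, Theorem 2.1], and also the mixed-sign case stated there without proof.

**Example.** Let $A_{x^0}=\nabla V$ with $V=|y|^qg(\hat y)$, where $g$ is any $C^2$ Morse function for which $0$ is not a critical value. Along a bounded entire solution, $\int|\nabla V|^2dt<\infty$. The solution therefore tends to $0$ at both ends, and monotonicity of $V$ forces it to vanish. So $x^0$ is regular. If $\max g<0$, it is stable. Otherwise it is unstable, $v=\nabla g$, $\lambda=qg$, and the noise selects exactly the positive local maxima of $g$. This covers generic homogeneous potentials, including those that change sign or have saddles.

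### Hyperplanes

For $k=1$ put $\mu_\pm=\big((a^\pm)^\gamma|\varphi^\pm|\big)^{1/q}$, evaluated on $H$.

**Theorem 3 (no sign condition).** Let $k=1$.

(a) Under every limit law, almost surely, for a.e. $t$ with $Y_t=0$ there are $w_\pm\ge0$ with $w_++w_-=1$ such that

$$\dot X=w_+\psi^++w_-\psi^-,\qquad w_+^q(a^+)^\gamma\varphi^+=w_-^q(a^-)^\gamma\varphi^-\le0.\tag{2}$$

In particular, at stable points,

$$\bar\psi=\frac{\mu_-\psi^++\mu_+\psi^-}{\mu_++\mu_-}.\tag{3}$$

(b) Let $\psi^\pm,\varphi^\pm,a^\pm$ be locally Lipschitz, with $\min(\varphi^+,\varphi^-)<0$ on $H$. Suppose that near each of its zeros on $H$, $\varphi^\pm$ is $C^1$ and $\nabla_x\varphi^\pm\cdot\psi^\pm\ne0$. Then from every $u^0$ exactly one path satisfies Theorem 1(1) and (2), and $U_\varepsilon$ converges to it in probability, locally uniformly on $[0,\infty)$.

The path in (b) may hit $H$, cross it, slide, leave and return any number of times.

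**A correction.** In the arXiv version of [KP], Theorem 2.2 has weights proportional to $(a^\pm/|\varphi^\pm|)^{1/q}$. These agree with (3) only if $a^+=a^-$, because the invariant density used there lacks the factor $1/a^\pm$. For example, take $\gamma=\frac12$, $\varphi^\pm=-1$, $\psi^+=1$, $\psi^-=0$, $a^+=8$ and $a^-=1$. The sliding speed is $1/3$, whereas that formula gives $4/5$.

Fix $T>0$, and let $\|\cdot\|$ be the supremum norm on $[0,T]$. Let $\mathcal W_\varepsilon$ be the Wasserstein distance, for the cost $1\wedge\|u-u'\|$, between the law of $U_\varepsilon$ and its limit.

**Theorem 4 (sharp rates).** Let $k=1$ and $U_\varepsilon(0)=(x^0,0)$. Let $\psi^\pm,\varphi^\pm,a^\pm$ be bounded and Lipschitz on $\mathbb R^{d+1}$.

(a) If $\varphi^\pm\ge c$, then as $\varepsilon\to0$,

$$\mathcal W_\varepsilon\asymp\varrho_\varepsilon:=\begin{cases}\varepsilon,&\gamma<1/3,\\ \varepsilon\sqrt{\log(1/\varepsilon)},&\gamma=1/3,\\ \varepsilon^{2(1-\gamma)/(1+\gamma)},&\gamma>1/3.\end{cases}$$

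(b) If $\varphi^\pm\le-c$, then $\mathcal W_\varepsilon\le C\varepsilon^{(1-\gamma)/(1+\gamma)}$. This order is exact if $\psi^+(x^0,0)\ne\psi^-(x^0,0)$.

**Scope.** For $k\ge2$ we do not treat non-regular points, so the potentials in [DM] that vanish on a cone are not covered. Theorem 2 also does not cover the case $v\equiv0$, $k\ge2$, of [PP2].

## 2. Preliminaries

We use the scales of [DF, KP]:

$$\ell=\varepsilon^{2/q},\qquad \tau=\ell^\alpha=\ell^2/\varepsilon^2,\qquad y_t=Y_t/\ell.$$

Let $\mathcal LG=|y|^\gamma f\cdot\nabla G+\frac12a:\nabla^2G$, with $f,a$ evaluated along $U_\varepsilon$. Itô's formula gives

$$\tau G(y_t)-\tau G(y_s)=\int_s^t\mathcal LG\,du+\sqrt\tau\int_s^t\nabla G(y_u)\cdot\sigma\,dW_u.\tag{4}$$

The martingale problem for $L_x$ is well posed. For $k=1$ this is the Engelbert–Schmidt theory [KS, §5.5]. For $k\ge2$ it follows from Girsanov's theorem, which also shows that the transition probabilities are equivalent to Lebesgue measure.

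By the support theorem [Ba, §I.8], the $L_x$-diffusion lies in a given nonempty open set at a given positive time with probability bounded below, uniformly over starting points in a compact set.

The next lemma is of Lyapunov–Krasovskii type (compare [I]). We prove it because our field is not Lipschitz at $0$.

**Lemma 1.** Let $A=A_x$ be locally Lipschitz off $0$. Then $x$ is regular if and only if $\dot y=A(y)$ has no nonzero bounded solution on $\mathbb R$.

*Proof.* Suppose $F$ exists. On a maximal interval where a bounded solution is nonzero, $\frac d{dt}F(y)\ge c$. The interval is therefore bounded, and $F(y)$ vanishes at both ends. This is impossible.

Conversely, suppose there is no such solution. For $y\ne0$, let $T_R(y)$ be the total time that the maximal orbit through $y$ in $\mathbb R^k\setminus0$ spends in $\Omega_R=\{R\le|y|\le2R\}$. Every such orbit is unbounded, since otherwise it extends by zero to a bounded entire solution. Hence $T_R\ge cR^\alpha$ on $\Omega_1$ for $R\ge2$.

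Next, $T_1$ is bounded. If not, take orbit segments $y_j$ with endpoints in $\Omega_1$ whose time in $\Omega_1$ tends to infinity. Let $b_j=\max|y_j|=|y_j(t_j)|$.

- If $b_j$ is bounded along a subsequence, recentre at a visit to $\Omega_1$ that halves the occupation time.
- If $b_j\to\infty$, use $b_j^{-1}y_j(t_j+b_j^\alpha t)$, extended by its endpoint values, which tend to $0$.

In both cases Arzelà–Ascoli gives a nonzero bounded entire solution, a contradiction.

Now suppose that no $F$ exists. By Hahn–Banach there is a probability $n$ on $S$ with $\int A\cdot\nabla G\,dn=0$ for all smooth $\alpha$-homogeneous $G$. Let $\mathfrak m=\rho^{-1}d\rho\otimes n$ in polar coordinates. For $h\in C_c^\infty(\mathbb R^k\setminus0)$, the choice $G(y)=\int_0^\infty\rho^{-\alpha-1}h(\rho y)\,d\rho$ gives $\int A\cdot\nabla h\,d\mathfrak m=0$. So $\mathfrak m$ is invariant under the local flow on $\mathbb R^k\setminus0$. By invariance and Fubini,

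$$cR^\alpha\log2\le\int_{\Omega_1}T_R\,d\mathfrak m=\int_{\Omega_R}T_1\,d\mathfrak m\le C\log2.$$

This fails for large $R$. ∎

Call a finite measure $m\ne0$ with $m\{0\}=0$ **stationary** if $\int L_xG\,dm=0$ for all $G\in C_c^\infty$. Let $\mathcal G$ be the class of smooth $G$ with $|G|\le C(1+|y|)^\alpha$, $|\nabla G|\le C(1+|y|)^{-\gamma}$ and bounded Hessian.

**Lemma 2.**

(a) A stationary $m$ satisfies $\int L_xG\,dm=0$ for all $G\in\mathcal G$.

(b) It is unique up to a factor and has full support. For $k=1$ it exists exactly when both $\varphi^\pm(x,0)<0$, and then $m(\mathbb R_\pm)\propto1/\mu_\pm$.

(c) A stationary measure exists at stable points and does not exist at unstable points.

*Proof.* (a) For a smooth cutoff $\chi$, the functions $L_x\big(G\chi(\cdot/R)\big)$ are uniformly bounded and tend to $L_xG$ pointwise.

(b) Let $k\ge2$. The coefficients are continuous, so Echeverría's theorem [EK, Theorem 4.9.17] shows that the normalised $m$ is the marginal of a stationary solution of the martingale problem. Equivalence of the transition probabilities to Lebesgue measure gives uniqueness and full support.

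Let $k=1$. Part (a) with $G'\in C_c^\infty$ gives $(am/2)'=A_xm$ in distributions. Hence $am$ is a locally bounded function, and then a locally Lipschitz one. Solving the equation,

$$m(dy)=\frac C{a^\pm}\exp\Big(\frac{2\varphi^\pm|y|^q}{qa^\pm}\Big)dy\quad\text{on }\pm y>0,$$

with the same $C$ on both sides. Integration gives the claims.

(c) We have $L_xF\ge c$ outside a ball. If $F<0$, then $-F\to\infty$ and $L_x(-F)\le-c$ there. Khasminskii's Lyapunov criterion gives an invariant probability.

Suppose $F>0$ somewhere. Take a smooth convex $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,\infty)$ and $\chi'=1$ on $[1,\infty)$. For large $K$, the function $G=\chi(F-K)$ lies in $\mathcal G$ and satisfies $L_xG\ge0$. The inequality is strict on the nonempty open set $\{F>K\}$. By (a) and (b), no stationary measure exists. ∎

**Lemma 3.** If $U_\varepsilon(0)=(x^0,0)$, then $(y_{\tau t})_{t\ge0}\Rightarrow\eta$.

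*Proof.* These processes have drift bounded by $C|y|^\gamma$ and bounded diffusion, so they are tight. Also $X_{\tau t}\to x^0$ locally uniformly in probability. Any limit is a continuous semimartingale with uniformly elliptic quadratic variation, so it spends zero time at $0$. Off $0$ the coefficients converge locally uniformly to those of $L_{x^0}$. The limit therefore solves the martingale problem for $L_{x^0}$. ∎

## 3. Proof of Theorems 1 and 3

Tightness and Theorem 1(1) follow from the bounds on the coefficients, the continuity of $|y|^\gamma f$, and the continuity of $\psi$ off $H$.

### Occupation measures

We follow Kurtz's method [Ku]. Here the fast variable need not be tight, so we compactify it and determine its mass at infinity.

Consider the random measures $dt\,\delta_{(|y_t|,\hat y_t)}(d\rho,d\theta)$, where $(\rho,\theta)$ lies in the compact space $[0,\infty]\times S$. Along a subsequence they converge in law, jointly with $U_\varepsilon$, to $dt\,\nu_t$, where each $\nu_t$ is a probability. In the limit,

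$$\dot X_t=\int\psi(X_t,|Y_t|,\theta)\,d\nu_t\quad\text{for a.e. }t.\tag{5}$$

Let $G$ be smooth and equal, outside a ball, to an $\alpha$-homogeneous function $G_\infty$, possibly zero. Then $\tau G(Y/\ell)=G_\infty(Y)+O(\tau)$. The function

$$\mathcal LG(x,r,\rho,\theta)=\rho^\gamma f(x,r,\theta)\cdot\nabla G(\rho\theta)+\tfrac12a(x,r,\theta):\nabla^2G(\rho\theta)$$

is bounded and extends continuously to $\rho=\infty$, with value $f\cdot\nabla G_\infty(\theta)$. The martingale in (4) tends to $0$, so

$$G_\infty(Y_t)-G_\infty(Y_0)=\int_0^t\!\!\int\mathcal LG(X_s,|Y_s|,\cdot)\,d\nu_s\,ds.$$

Thus $G_\infty(Y_t)$ is Lipschitz in $t$, and its derivative vanishes a.e. on $\{Y_t=0\}$. For each integer radius of the ball, use a countable dense family of such $G$. Almost surely, for a.e. $t$ with $Y_t=0$, we obtain

$$\int\mathcal LG(X_t,0,\cdot)\,d\nu_t=0\quad\text{for all such }G.\tag{6}$$

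Fix such a $t$ and put $x=X_t$. Take $G=\delta^2h(y/\delta)$, where $h\in C_c^\infty$ equals $|y|^2$ near $0$. As $\delta\to0$, $\mathcal LG\to(\operatorname{tr}a)1_{\rho=0}$ boundedly. Hence $\nu_t\{\rho=0\}=0$.

Write $\nu_t=m+m_\infty$, with $m$ on $\mathbb R^k\setminus0$ and $m_\infty$ on $\{\infty\}\times S$. Compactly supported $G$ in (6) show that $m$ is zero or stationary. By Lemma 2(a), $m$ then contributes nothing to (6) for any of our test functions. Therefore

$$\int_SA_x\cdot\nabla G_\infty\,dm_\infty=0\quad\text{for all smooth $\alpha$-homogeneous }G_\infty.\tag{7}$$

If $x$ is regular, the choice $G_\infty=F$ gives $m_\infty=0$. So $m$ is a stationary probability. By Lemma 2, $x$ is stable and $m=\pi_x$. With (5), this proves Theorem 1(2) and the equation in Theorem 1(3).

Near a stable point, $F(Y_t)$ is negative and increasing whenever $Y_t\ne0$. So the path cannot leave $H$ there. This completes Theorem 1(3).

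For $k=1$ put $w_\pm=\nu_t\{\theta=\pm1\}$. Equation (7) reads $m_\infty(\pm1)\varphi^\pm=0$. If $m=0$, both sides of the second equation in (2) vanish. If $m\ne0$, then both $\varphi^\pm<0$, so $m_\infty=0$ and $w_+\mu_+=w_-\mu_-$. This proves Theorem 3(a).

### Lipschitz continuity of $\bar\psi$

For $k=1$ use (3). Let $k\ge2$ and work near a fixed stable point. The substitution $y\mapsto a(x,0)^{-1/2}y$ reduces the problem to $a=I$, with $|A_x-A_{x'}|\le C|x-x'||y|^\gamma$. It also keeps $\psi$ Lipschitz in $x$. So it suffices to bound $|\pi_{x'}h-\pi_xh|$ for $|h|\le1$.

One function $F<0$ serves for all nearby $x$. Take a smooth $V\ge1$ equal to $e^{-F}$ outside a ball. Since $\nabla F\to0$ at infinity, $L_xV^j\le C-cV^j$ for $j=1,2$. In particular $\pi_xV^2\le C$.

By Girsanov's theorem, the time-one kernels $P_x$ satisfy a minorisation on each ball, uniformly in $x$. Harris's theorem [HM] turns these drift and minorisation bounds into $|P_x^nh-\pi_xh|\le Ce^{-cn}V$. Thus $u=\sum_{n\ge0}(P_x^nh-\pi_xh)$ satisfies $|u|\le CV$ and

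$$\pi_{x'}h-\pi_xh=\pi_{x'}(P_{x'}u-P_xu).$$

Girsanov's theorem also bounds the relative entropy of $P_{x'}(y,\cdot)$ with respect to $P_x(y,\cdot)$ by $C|x-x'|^2(1+|y|)^2$. Relative entropy dominates squared Hellinger distance, so Cauchy–Schwarz gives

$$|P_{x'}u-P_xu|\le C(P_xu^2+P_{x'}u^2)^{1/2}|x-x'|(1+|y|)\le C|x-x'|V^2.$$

Integrating against $\pi_{x'}$ completes the proof of Theorem 1. ∎

### Proof of Theorem 3(b)

Existence follows from tightness and (a). It suffices to prove local forward uniqueness, which is clear off $H$. Start at $(x,0)$ and assume by symmetry that $\varphi^-(x,0)<0$. Then $Y\ge0$ for small $t$.

We claim that for small $t>0$ we have $|\varphi^+(U_t)|\ge ct$, with a sign determined by $x$. This is clear if $\varphi^+(x,0)\ne0$. Otherwise (2) gives $w_-^q\le C|\varphi^+(U_t)|\to0$. Hence $\dot X=\psi^+(x,0)+o(1)$ and $\dot Y=o(1)$, both on and off $H$. Therefore

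$$\varphi^+(U_t)=\big(\nabla_x\varphi^+\cdot\psi^+(x,0)+o(1)\big)t,$$

which proves the claim.

If the sign is positive, (2) has no solution $w_\pm$, so $Y_t>0$ for a.e. small $t$. Then $z=Y^\alpha/\alpha$ is Lipschitz and $(\dot X,\dot z)=(\psi^+,\varphi^+)\big(X,(\alpha z)^{1/\alpha}\big)$. This system is locally Lipschitz, so its solution is unique.

If the sign is negative, then $Y\equiv0$ and $\dot X=\bar\psi(X)$. For two such paths, (3) and the claim give

$$|\bar\psi(X_t)-\bar\psi(X'_t)|\le Ct^{-\gamma/q}|X_t-X'_t|.$$

The factor $t^{-\gamma/q}$ is integrable, so Gronwall's lemma gives $X=X'$. ∎

## 4. Proof of Theorem 2

The reduction to the long-time behaviour of $\eta$ follows [PP2]. Steps 2 and 3 use ideas familiar from stochastic approximation, and related arguments appear in [LZ]. Write $A=A_{x^0}$.

**Step 1: escape.** Choose $R\ge1$ such that $L_{x^0}F\ge c$ outside the closed ball $B_R$. Put $K=\max_{B_R}|F|$.

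Start the diffusion in $\{F>K+1\}$. Until it hits $B_R$, we have $F(\eta_t)\ge K+1+ct+M_t$, where $M$ is a martingale with $\langle M\rangle_t\le Ct$. By the exponential martingale inequality, it hits $B_R$ with probability at most $e^{-2c/C}<1$.

From $B_R$, the diffusion is in $\{F>K+1\}$ at time $1$ with probability bounded below. By the strong Markov property, $\eta$ has a last visit to $B_R$ almost surely. Then $F(\eta_t)\ge ct-o(t)$. Hence eventually $|\eta_t|\ge ct^{1/\alpha}$, and $\int^\infty|\eta_t|^{-2}dt<\infty$.

**Step 2: the angle converges.** Put $\theta_t=\hat\eta_t$ and $ds=|\eta_t|^{-\alpha}dt$. For large $t$, Itô's formula gives

$$d\theta=v(\theta)\,ds+dR^1,\qquad dg(\theta)=v\cdot\nabla g(\theta)\,ds+dR^2,\qquad d\log|\eta|=\lambda(\theta)\,ds+dR^3.$$

Each $R^i$ has drift and quadratic variation $O(|\eta|^{-2})\,dt$, so it converges.

The third equation forces $s\to\infty$. The first shows that $\theta$ is uniformly continuous in $s$. The second gives $\int^\infty v\cdot\nabla g\,ds<\infty$. Hence $v\cdot\nabla g(\theta_t)\to0$, and $\theta_t$ converges to one of the finitely many zeros of $v$, say $\theta_\infty$.

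Regularity gives $\lambda(\theta_\infty)\ne0$, and the third equation then gives $\lambda(\theta_\infty)>0$. Itô's formula for $|\eta|^\alpha$ now yields $|\eta_t|^\alpha/t\to\alpha\lambda(\theta_\infty)$.

Fix a zero $\theta$ of $v$ with $\lambda=\lambda(\theta)>0$, and put $r(t)=(\alpha\lambda t)^{1/\alpha}$. We have shown that $\eta_t/r(t)\to\theta$ on $\{\theta_\infty=\theta\}$.

For the solution of (1), $\zeta_t=Y_t/r(t)$ satisfies

$$d\zeta=\Phi(X,r(t),\zeta)\frac{dt}{\alpha\lambda t}+\frac{\varepsilon\sigma}{r(t)}\,dW,\qquad\Phi(x,r,\zeta)=|\zeta|^\gamma f(x,r|\zeta|,\hat\zeta)-\lambda\zeta.\tag{8}$$

The process $\eta_t/r(t)$ satisfies the same equation with frozen coefficients and $\varepsilon=1$.

We have $\Phi(x^0,0,\theta)=0$. The derivative there is $B=DA(\theta)-\lambda I$. It is block triangular with respect to $\mathbb R\theta\oplus\theta^\perp$, with diagonal blocks $-\alpha\lambda$ and $Dv(\theta)$. So $B$ is hyperbolic.

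Choose a quadratic form $Q$ with $\nabla Q(\xi)\cdot B\xi\ge2|\xi|^2$, positive definite on the unstable subspace and negative definite on the stable one. Since $\partial_\theta f$ is continuous and $f$ is locally Lipschitz in $r$,

$$\nabla Q(\zeta-\zeta')\cdot\big(\Phi(x,r,\zeta)-\Phi(x,r,\zeta')\big)\ge|\zeta-\zeta'|^2\tag{9}$$

for $(x,r)$ near $(x^0,0)$ and $\zeta,\zeta'$ in a small closed ball $D$ centred at $\theta$. Take $D$ so small that its cone contains no other zero of $v$.

**Step 3: non-sinks are not selected.** Suppose $\theta$ is not a sink. Then $k\ge2$, the frozen noise is additive, and $Q(e)>0$ for some vector $e$.

Fix an integer $n\ge1$ and the Brownian increments after time $n$. Let $E$ be the closed set of values of $\eta_n$ for which $\eta_t/r(t)\in D$ for all $t\ge n$. Suppose two points of $E$ differ by a nonzero multiple of $e$. The noise cancels in the difference $\xi$ of the two rescaled solutions. By (9), $Q(\xi)$ starts positive and satisfies $\frac d{dt}Q(\xi)\ge cQ(\xi)/t$. So $\xi$ is unbounded, a contradiction.

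By Fubini, $E$ is Lebesgue null. Since $\eta_n$ has a density and is independent of the later increments, $\mathbb P(\eta_n\in E)=0$. A union over $n$ gives $\mathbb P(\theta_\infty=\theta)=0$. Thus $\sum_{\theta\in\Theta} p_\theta=1$.

**Step 4: sinks trap the process.** Let $\theta\in\Theta$. Then $|\xi|_*^2=-Q(\xi)$ defines a norm. By (8), (9) and the Lipschitz bound on $f$, the drift of $|\zeta-\theta|_*^2$ while $\zeta\in D$ is at most

$$Ct^{-1}\big(|X_t-x^0|+r(t)\big)+C\varepsilon^2r(t)^{-2}.$$

We have $\mathbb E|X_t-x^0|\le C(t+\varepsilon\sqrt t)$ and $\varepsilon^2\int_{n\tau}^\infty r^{-2}dt=Cn^{1-2/\alpha}$. Stop at the exit from $D$. For small $\delta$ and $t_0\le1$ this gives

$$\mathbb P\big(|\zeta_{n\tau}-\theta|<\delta,\ \zeta\text{ exits }D\text{ during }[n\tau,t_0]\big)\le C\big(\delta^2+n^{1-2/\alpha}+t_0+\varepsilon\big).\tag{10}$$

For $\eta$, the first drift term is absent. So, conditionally on $|\eta_n/r(n)-\theta|<\delta$, the probability of ever leaving $D$ is at most $C(\delta^2+n^{1-2/\alpha})$. This is less than $1$ for small $\delta$ and large $n$. The support theorem then gives $p_\theta>0$, which completes part 1.

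Since $\zeta_{n\tau}=y_{n\tau}/r(n)$, Lemma 3 and Step 2 give

$$\liminf_{n\to\infty}\,\liminf_{\varepsilon\to0}\,\mathbb P(|\zeta_{n\tau}-\theta|<\delta)\ge p_\theta.$$

By (10), every limit law gives mass at least $p_\theta-Ct_0$ to each closed set $\{Y_t\in r(t)D\text{ for }t_1\le t\le t_0\}$. Let $t_1\downarrow0$ and then $t_0\downarrow0$. Every limit law gives mass at least $p_\theta$ to

$$\Gamma_D=\{Y_t\in r(t)D\text{ for all sufficiently small }t>0\}.$$

**Step 5: identification.** Take two solutions of the ODE in $\Gamma_D$, and put $\xi=\zeta-\zeta'$ and $\Delta=X-X'$. For small $t$, (8) and (9) give

$$t\tfrac d{dt}|\xi|_*\le-c|\xi|_*+C|\Delta|,\qquad|\dot\Delta|\le C(|\Delta|+|\xi|_*).$$

Since $\xi$ is bounded, integrating the derivative of $t^c|\xi|_*$ from $0$ gives $|\xi_t|_*\le C\sup_{s\le t}|\Delta_s|$. By Gronwall's lemma the two solutions agree near $0$, and hence until they return to $H$.

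A solution in $\Gamma_D$ exists because $p_\theta>0$. Since $D$ can be taken arbitrarily small, it satisfies $\hat Y_{0+}=\theta$. Conversely, any solution with $\hat Y_{0+}=\theta$ has $\frac d{dt}|Y|^\alpha\to\alpha\lambda$, so it lies in $\Gamma_D$. This proves part 2.

Every limit law on $C([0,T])$ thus gives mass at least $p_\theta$ to $U^\theta$. These masses sum to $1$, which proves part 3. ∎

## 5. Proof of Theorem 4

Write $U=U_\varepsilon$.

### 5.1 Repulsion

**Occupation bounds.** Choose $\kappa>0$ with $q\kappa\le2\varphi^\pm/a^\pm$ on the respective half-spaces. For continuous $h\ge0$, let $G_h$ be the even $C^2$ function with $G_h(0)=0$ and

$$G_h'(u)=\int_0^ue^{\kappa(s^q-u^q)}h(s)\,ds,\qquad u\ge0.$$

Then $\mathcal LG_h\ge c\,h(|y|)$, and by Fubini $\sup G_h\le C\int_0^\infty h(u)(1+u)^{-\gamma}du$. So (4) gives

$$\mathbb E\Big[\int_s^\infty h(|y_t|)\,dt\,\Big|\,\mathcal F_s\Big]\le C\tau\int_0^\infty h(u)(1+u)^{-\gamma}du.\tag{11}$$

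For $h=1$ the derivative $G_1'$ is bounded. So for small $\delta$, $V=e^{-\delta G_1}$ satisfies $\mathcal LV\le-cV$ and $V\ge e^{-C|y|}$. Hence, for each $c_1>0$,

$$\mathbb E\,e^{-c_1|y_t|^q}\le Ce^{-ct/\tau}.\tag{12}$$

Let $\omega(u)=\int_u^\infty e^{-\kappa s^q}ds\big/\int_0^\infty e^{-\kappa s^q}ds$. Then $\omega(|y|)$ is a supermartingale until $y$ next hits $0$. So the conditional probability of a zero after time $t$ is at most $\omega(|y_t|)$. By (11), the last zero $\Lambda$ of $Y$ satisfies

$$\mathbb E[(\Lambda-s)^+\mid\mathcal F_s]\le C\tau.\tag{13}$$

Let $\Sigma\in\{+,-\}$ be the sign of $Y$ after $\Lambda$.

**The selection probability.** Put $\kappa_\pm=2|\varphi^\pm|/(qa^\pm)$, evaluated at $(x^0,0)$. Let $\mathsf s$ increase from $0$ to $1$, with $\mathsf s'(y)=Ce^{-\kappa_\pm|y|^q}$ on $\pm y\ge0$. Then $\mathsf s\in C^2$ and $L_{x^0}\mathsf s=0$, so $\mathsf s(0)=p_+$. The Lipschitz bounds give

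$$|\mathcal L\mathsf s|\le C(|X-x^0|+\ell)e^{-c|y|^q}.$$

By (12), $\mathbb E\,\mathsf s(y_t)\to\mathbb P(\Sigma=+)$ as $t\to\infty$. Using (4), (12), Cauchy–Schwarz and $\varepsilon\sqrt\tau=\ell\le\tau$,

$$|\mathbb P(\Sigma=+)-p_+|\le\frac C\tau\int_0^\infty(t+\varepsilon\sqrt t+\ell)e^{-ct/\tau}dt\le C\tau.\tag{14}$$

**Upper bound.** Let $z(y)=\operatorname{sgn}(y)|y|^\alpha/\alpha$. Take a smooth $G$ with $G'>0$ and $G=z$ for $|y|\ge1$. Then $\tau G(y_t)=z(Y_t)+O(\tau)$, and $\mathcal LG=\pm\varphi^\pm+O((1+|y|)^{-q})$ on $\pm y>0$. By (4), (11) and (13),

$$z(Y_t)-z(Y_s)=\Sigma\int_s^t\varphi^\Sigma(U_u)\,du+M_t-M_s+R_{s,t},\qquad\mathbb E\Big[\sup_{t\ge s}|R_{s,t}|\,\Big|\,\mathcal F_s\Big]\le C\tau,\tag{15}$$

where $M=\sqrt\tau\int G'(y)\sigma\,dW$.

We have $d\langle M\rangle\asymp\tau(1+|y|)^{-2\gamma}dt$. Apply (11) to $h=\big((1+u)^{-2\gamma}-\ell^{2\gamma}\big)^+$, and note that $\tau\ell^{2\gamma}=\tau^2\ell^{3\gamma-1}=\varepsilon^2$. This gives

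$$\mathbb E[\langle M\rangle_T-\langle M\rangle_s\mid\mathcal F_s]\le C\varepsilon^2+C\tau^2\int_1^{1/\ell}u^{-3\gamma}du\le C\varrho_\varepsilon^2.\tag{16}$$

Also $X_t=x^0+\int_0^t\psi^\Sigma(U)\,du+\varepsilon N_t+O(\Lambda)$. The paths $U^\pm$ satisfy the same equations without error terms. Since $Y^\pm$ is bounded on $[0,T]$, we have $1\wedge|Y-Y^\pm|\le C|z(Y)-z(Y^\pm)|$. Gronwall's lemma in the variables $(X,z(Y))$ gives

$$\mathbb E\big[1\wedge\|U-U^\Sigma\|\big]\le C\,\mathbb E\big[\|M\|+\|R_{0,\cdot}\|+\varepsilon\|N\|+\Lambda\big]\le C\varrho_\varepsilon.$$

Here we used $\max(\varepsilon,\tau)\le\varrho_\varepsilon$ for small $\varepsilon$. Together with (14), this gives $\mathcal W_\varepsilon\le C\varrho_\varepsilon$.

**Lower bound.** Put $\Xi=z(Y_T)-\Sigma\int_0^T\varphi^\Sigma(U)\,dt$. This expression vanishes when $U$ is replaced by $U^\Sigma$, and $Y_T^\pm\ne0$. Hence $|\Xi|\le C\|U-U^\Sigma\|$.

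Moreover $\mathcal W_\varepsilon\ge\mathbb E[1\wedge\min_\pm\|U-U^\pm\|]$, and the minimum is attained at $\Sigma$ with probability tending to $1$. So it suffices to prove

$$\liminf_{\varepsilon\to0}\mathbb P(|\Xi|\ge c\varrho_\varepsilon)>0.\tag{17}$$

*Case $\gamma\le1/3$.* Here $\tau=o(\varrho_\varepsilon)$, so $\mathbb E|\Xi-M_T|=o(\varrho_\varepsilon)$. Applying (4) to $(1+y^2)^{\alpha/2}$ gives $\mathbb E(1+|y_t|)^\alpha\le C(1+t/\tau)$. By Jensen's inequality,

$$\mathbb EM_T^2\ge c\tau^2\int_0^{T/\tau}(1+s)^{-2\gamma/\alpha}ds\ge c\varrho_\varepsilon^2.$$

By the Burkholder–Davis–Gundy inequality and (16),

$$\mathbb EM_T^4\le C\,\mathbb E\langle M\rangle_T^2=2C\,\mathbb E\int_0^T\big(\langle M\rangle_T-\langle M\rangle_s\big)\,d\langle M\rangle_s\le C\varrho_\varepsilon^4.$$

The Paley–Zygmund inequality gives (17).

*Case $\gamma>1/3$.* Here $\varrho_\varepsilon=\tau$. For each fixed $K$, the event $E=\{|y_{K\tau}|<1\}$ has $\liminf\mathbb P(E)>0$, by Lemma 3 and the support theorem. On $E$, (15) with $s=K\tau$ gives

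$$|\Xi|\ge cK\tau-\tau/\alpha-|M_T-M_{K\tau}|-|R_{K\tau,T}|.$$

Given $\mathcal F_{K\tau}$, the last two terms have expectation at most $C\tau$, with $C$ independent of $K$. For large $K$, Markov's inequality gives $\mathbb P(|\Xi|\ge\tau\mid E)\ge\frac12$. This proves (17), and hence part (a).

### 5.2 Attraction

Let $\bar U=(\bar x,0)$, where $\dot{\bar x}=\bar\psi(\bar x)$ and $\bar x_0=x^0$.

We have $\mathcal L\cosh\le C-\cosh$. Hence $\sup_t\mathbb E\cosh y_t\le C$, and optional stopping gives $\mathbb P(\|y\|\ge u)\le C\tau^{-1}e^{-u}$. It follows that

$$\mathbb E\big[\|Y\|+\|Y\|^\alpha+\varepsilon\|N\|\big]\le C\tau\log(1/\varepsilon)+C\varepsilon=o(\sqrt\tau).\tag{18}$$

We use the Poisson-equation method (see [PV]) with an explicit corrector. Put

$$\Gamma=\int_0^\infty e^{-r^q}dr,\qquad I(s)=\Gamma^{-1}e^{s^q}\int_s^\infty e^{-r^q}dr.$$

Then $I(0)=1$, $I(s)\asymp(1+s)^{-\gamma}$ and $I'=qs^\gamma I-\Gamma^{-1}$. Now evaluate $\kappa_\pm,\mu_\pm,\psi^\pm$ at $\bar U_t$, put $c_0=(2/q)^{1/q}/(2\Gamma)$, and define

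$$e(t)=\frac{\psi^+-\psi^-}{c_0(\mu_++\mu_-)},\qquad u(t,y)=e(t)\int_0^yI\big(\kappa_{\operatorname{sgn}s}^{1/q}|s|\big)\,ds.$$

The equation for $I$ and (3) give

$$L_{\bar x_t}u=\mp c_0\mu_\pm e(t)=\bar\psi(\bar x_t)-\psi^\pm(\bar U_t)\quad\text{on }\pm y>0.$$

The functions $(1+|y|)^\gamma\partial_yu$ and $\partial_y^2u$ are bounded, and $|u|+|\partial_tu|\le C|y|^\alpha$. In particular $|\mathcal Lu-L_{\bar x_t}u|\le C|U_t-\bar U_t|$.

Itô's formula applies, because $\partial_yu$ is Lipschitz in $y$, the parameters are Lipschitz in $t$, and $y$ spends zero time at $0$. With (18), it yields

$$X_t-\bar x_t=M_t+R_t+\int_0^tO(|U_s-\bar U_s|)\,ds,\tag{19}$$

where $M=\sqrt\tau\int\partial_yu\,\sigma\,dW$ and $\mathbb E\|R\|=o(\sqrt\tau)$.

Since $\mathbb E\|M\|^4\le C\tau^2$, Gronwall's lemma and (18) give

$$\mathbb E\|U-\bar U\|\le C\sqrt\tau=C\varepsilon^{(1-\gamma)/(1+\gamma)}.$$

Suppose $e(0)\ne0$. The bound on $\mathbb E\cosh y_t$ gives $\mathbb E|M_T|^2\ge c\tau$. By Paley–Zygmund, $\mathbb P(|M_T|\ge c\sqrt\tau)\ge c$. By (19), $|M_T|\le C\|U-\bar U\|+\|R\|$. Hence $\mathcal W_\varepsilon\ge c\sqrt\tau$ for small $\varepsilon$. ∎
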